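\documentclass[letterpaper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\OK}{\mathcal{O}_K}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\ep}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[$k$-free integers represented by a binary form]{On the number of $k$-free integers represented by a binary form: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be an integral binary form of degree $d\geq 3$ without repeated factors, whose irreducible factors over $\bQ$ have degree at most $r$. Stewart and Xiao found an asymptotic formula for the number of $k$-free values of $F$ in $[-Z,Z]$ when $r\leq 2k+2$ or $r<18k/7$. We give a short proof of their theorem. Two lemmas, both proved here, replace the five deep estimates for binary forms which their argument quotes. The proof also saves a power of $Z$ in the error term.
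\end{abstract}

\maketitle

\section{Introduction}

Let $F$ in $\bZ[x,y]$ be a form whose degree $d$ is at least $3$ and whose discriminant is not zero, and write $r$ for the maximum of the degrees of its irreducible factors over $\bQ$. Fix an integer $k\geq 2$. We are concerned with $R_{F,k}(Z)$, the number of integers in $[-Z,Z]$ which are values of $F$ on $\bZ^2$ and are $k$-free, that is, divisible by $p^k$ for no prime $p$.

Suppose that no $p^k$ divides all the values of $F$. Lower bounds for $R_{F,k}(Z)$ were given by Gouv\^ea and Mazur \cite{GM}, by Stewart and Top \cite{ST} and by Xiao \cite{X}, for increasingly large $r$. In 2016 Stewart and Xiao \cite{SX2} showed that if $k>\min\{7r/18,\lceil r/2\rceil-2\}$, or equivalently if
\begin{equation}\label{range}
r\leq 2k+2\quad\text{or}\quad r<18k/7,
\end{equation}
then $R_{F,k}(Z)=C_{F,k}Z^{2/d}+O_{F,k}(Z^{2/d}/g_{k,r}(Z))$ with $C_{F,k}>0$. Here
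\[
g_{2,6}(Z)=(\log Z)^{0.7043(d-2)/d},\qquad g_{3,8}(Z)=\Big(\frac{\log\log Z}{\log\log\log Z}\Big)^{1-2/d},
\]
and $g_{k,r}(Z)=\log Z\log\log Z$ in all other cases.

Their proof quotes four separate estimates for the number of values of $F$ divisible by the $k$-th power of a large prime. These are due to Greaves \cite{Gr} for $r\leq 2k+1$, to Helfgott \cite{He} for $(k,r)=(2,6)$, to Hooley \cite{Ho} and Xiao for $(k,r)=(3,8)$, and to Xiao \cite{X} in the rest of the range. A fifth estimate, for integers with unrelated representations, is quoted from \cite{SX1} and rests on work of Heath-Brown, Salberger and Colliot-Th\'el\`ene on surfaces. The main term is obtained from a theorem of Thunder \cite{Thun} and the classification of the finite subgroups of $\GL_2(\bQ)$. Without using any of these results we shall prove the following theorem, which contains theirs.

\begin{theorem}\label{T1}
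Assume \eqref{range}, and assume that for each prime $p$ some value of $F$ on $\bZ^2$ is not divisible by $p^k$. There are positive numbers $C_{F,k}$ and $\delta=\delta(d,k)$ for which
\[
R_{F,k}(Z)=C_{F,k}Z^{2/d}+O_{F,k}\big(Z^{2/d-\delta}\big).
\]
\end{theorem}

For $\x=(x,y)$ put $\|\x\|=\max\{|x|,|y|\}$. The principal step is the next result.

\begin{theorem}\label{T2}
Assume \eqref{range}. There is a positive number $\delta=\delta(d,k)$ such that, for all $T,Y\geq1$, the number of $\x$ in $\bZ^2$ with $\|\x\|\leq T$ and with $p^k\mid F(\x)$ for some prime $p>Y$ is $O_{F,k}(T^2/Y+T^{2-\delta})$.
\end{theorem}

To describe $C_{F,k}$, write $A_F$ for the area of the region $|F|\leq 1$, $\rho_F(n)$ for the number of zeros of $F$ in $(\bZ/n\bZ)^2$, and $\Aut F$ for the group of $A$ in $\GL_2(\bQ)$ with $F\circ A=F$. This group is finite, since it permutes the $d\geq3$ zeros of $F$ in $\bP^1$ and only $\pm I$ can fix them all. Let $m$ be a common denominator for the entries of its elements. The function
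\[
w(\x)=\big|\{A\in\Aut F: A\x\in\bZ^2\}\big|^{-1}\qquad(\x\in\bZ^2)
\]
depends only on $\x$ modulo $m$.

\begin{theorem}\label{T3}
In Theorem \ref{T1} we have
\[
C_{F,k}=\frac{A_F}{m^{2k}}\Big(\sum_{\x}w(\x)\Big)\prod_{p\nmid m}\Big(1-\frac{\rho_F(p^k)}{p^{2k}}\Big),
\]
where $\x$ runs over the pairs modulo $m^k$ such that $p^k\nmid F(\x)$ for all primes $p\mid m$.
\end{theorem}

The proofs depend on two lemmas. The first, Lemma \ref{few}, is elementary and appears to be new. It says that very few primes of size about $T^2$ have a square dividing a value $F(\x)$ with $\|\x\|\leq T$. These are the primes which made the cases $(2,6)$ and $(3,8)$ delicate, and once they are removed the whole range $r\leq 2k+2$ is settled in a paragraph. As in work of Nair \cite{Na} and Filaseta \cite{Fi}, which goes back to Halberstam and Roth \cite{HR}, we replace $p$ by an algebraic integer and show that such integers cannot cluster. We do so with Siegel's lemma and a Wronskian, the familiar tools of Thue's method. In the analogous borderline case for polynomials in one variable, Reuss \cite{Re} obtained a power saving by a determinant method in a number field; see \cite{OA} for a recent extension of that method.

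The second, Lemma \ref{cover}, handles both the unrelated representations and the range $2k+3\leq r<18k/7$. Its proof is Salberger's global determinant method \cite{Sa}, which builds on Heath-Brown's $p$-adic method \cite{HB} and was applied to power-free values by Browning \cite{Br}. The weights, and with them the ratio $7/18$, are Xiao's \cite{X}. The method becomes short here because our points are non-singular modulo every large prime, so that the powers of one fixed prime suffice as auxiliary moduli. (Prime power moduli are also combined with the global method in \cite[Lemma 24]{YLD}.) The resulting curves are disposed of by their degrees alone.

Implied constants may depend on $F$, $k$ and an arbitrarily small positive number $\ep$. The letter $\delta$ denotes a number in $(0,1)$ which depends only on $d$ and $k$ and may be decreased as we go. We assume, as we may, that $T$ and $Z$ are large and, after a unimodular substitution, that $F(1,0)\neq0$.

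\section{Preliminary lemmas}

Apart from textbook facts, we quote only the following four general results. They are due to Thue \cite{Th}, Lang and Weil \cite{LW}, Bombieri and Pila \cite{BP} and Heath-Brown \cite[Theorem 5]{HB}, respectively.

\begin{lemma}\label{quoted}
\begin{itemize}
\item[(i)] If $\theta$ is algebraic of degree at most $d$, $\x\in\bZ^2$ and $x\neq\theta y$, then $|x-\theta y|\gg_{\theta,\ep}\|\x\|^{-d/2-\ep}$.
\item[(ii)] An absolutely irreducible $\Phi$ in $\bZ[x,y,z,v]$ has $p^3+O_\Phi(p^{5/2})$ zeros modulo a prime $p$.
\item[(iii)] An absolutely irreducible plane curve of degree $n$ has $O_{n,\ep}(B^{1/n+\ep})$ integer points in $[-B,B]^2$, for $B\geq1$.
\item[(iv)] An absolutely irreducible curve of degree $n$ in $\bP^3$ has $O_{n,\ep}(B^{2/n+\ep})$ rational points of height at most $B$.
\end{itemize}
\end{lemma}

The next two lemmas are standard; compare \cite{Gr} and the proof of Theorem 8 in \cite{HB}. A pair of integers is \emph{primitive} if its entries are coprime.

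\begin{lemma}\label{lattice}
\begin{itemize}
\item[(i)] Let $\mathcal K$ be a bounded convex subset of $\bR^2$ containing the origin and let $\Lambda$ be a lattice. Either $\mathcal K\cap\Lambda$ lies on a line through the origin or $|\mathcal K\cap\Lambda|\ll\area(\mathcal K)/\det\Lambda$.
\item[(ii)] Let $f$ divide $F$ in $\bZ[x,y]$ and let $n\geq1$. The primitive $\x$ with $n\mid f(\x)$ lie in $O(n^\ep)$ sublattices of $\bZ^2$ of index $n$, and in $O(1)$ such lattices if $n$ is a prime power. Further, $\rho_F(n^k)\ll n^{2k-2+\ep}$ for squarefree $n$.
\end{itemize}
\end{lemma}

\begin{proof}
The convex hull of $s$ lattice points, not all collinear, can be cut into at least $s-2$ lattice triangles. This gives (i). Since the discriminant is non-zero, Hensel's lemma shows that $f$ has $O(1)$ zeros in $\bP^1(\bZ/n\bZ)$ when $n$ is a prime power, and each zero defines a lattice of index $n$. In particular $\rho_F(p^k)\leq p^{2k-2}+O(p^k)\ll p^{2k-2}$. The Chinese Remainder Theorem now gives (ii).
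\end{proof}

\begin{lemma}\label{cusp}
The region $0<|F(\x)|\leq Z$, $\|\x\|>T$ has area $O(ZT^{2-d})$ and contains $O(ZT^{2-d}+Z^{1/d}\log Z)$ integer points.
\end{lemma}

\begin{proof}
The roots $\theta$ of $F(t,1)$ are distinct, so $|F(\x)|\gg\|\x\|^{d-1}\min_\theta|x-\theta y|$. The part of the region with $B<\|\x\|\leq2B$ is therefore covered by the $d$ convex sets $\|\x\|\leq 2B$, $|x-\theta y|\ll ZB^{1-d}$, each of area $O(ZB^{2-d})$. By homogeneity a line through the origin contains at most $2Z^{1/d}$ integer points with $0<|F(\x)|\leq Z$. So, by Lemma \ref{lattice}(i), this part contains $O(ZB^{2-d}+Z^{1/d})$ integer points. Now sum over $B=T,2T,4T,\dots$. Only $O(\log Z)$ of the parts contain integer points, since Lemma \ref{quoted}(i) gives $|F(\x)|\gg\|\x\|^{1/3}$ at such points.
\end{proof}

\section{Integer points on two surfaces}

Let $\Phi(x,y,z,v)$ and the integers $e,a,b$ be given by one of the following.
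\begin{itemize}
\item[(I)] $\Phi=F(x,y)-F(z,v)$ and $(e,a,b)=(d,1,1)$.
\item[(II)] $\Phi=f(x,y)-z^kv$, where $f$ is an irreducible factor of $F$ of degree $e$ with $2k+3\leq e<18k/7$, and $(a,b)=(2,e-2k)$.
\end{itemize}
Give $x,y,z,v$ the weights $1,1,a,b$. Then $\Phi$ is homogeneous of weight $e$, and in both cases
\[
D=\frac{e}{ab}>\frac94.
\]
The polynomial $\Phi$ is absolutely irreducible, since in (I) it defines a smooth projective surface and in (II) it is linear in $v$ with coprime coefficients. Hence so is the surface $X$ in $\bA^3$ defined by $\Phi(t_1,1,t_2,t_3)=0$.

By a \emph{solution} we mean an integer zero of $\Phi$ with $y\neq0$ whose coordinates of weight $1$ have no common factor. A solution gives the point $(x/y,z/y^a,v/y^b)$ of $X$, and at most two solutions give the same point.

\begin{lemma}\label{cover}
Let $U,V\geq1$ and $U^{1/a}V^{1/b}\ll T^2$. With $O(T^{2-\delta})$ exceptions, the solutions satisfying
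\begin{equation}\label{box}
|x|,|y|\leq T,\qquad |z|\leq U,\qquad |v|\leq V
\end{equation}
give points on $O(T^{1-\delta})$ curves in $X$, each of which is absolutely irreducible, defined over $\bQ$ and of degree $O(1)$.
\end{lemma}

\begin{proof}
\emph{Residue classes.} Fix a prime $q>d$ so large that $F$ has no repeated factor modulo any prime $p\geq q$. For such $p$ the gradient of $\Phi$ is non-zero modulo $p$ at every solution. Put two solutions in the same \emph{class modulo $p^j$} if they become congruent modulo $p^j$ when one of them is rescaled to $(\lambda x,\lambda y,\lambda^az,\lambda^bv)$ with $\lambda$ a $p$-adic unit. For $j=0$ there is a single class. By Lemma \ref{quoted}(ii) there are at most $p^2+O(p^{3/2})$ classes modulo $p$.

Consider a class modulo $p^j$ with $j\geq1$. Some coordinate of weight $1$ is a unit throughout the class, and we rescale so that it equals $1$. By Euler's identity the derivative of $\Phi$ with respect to one of the other three coordinates is a unit. Let $\xi_1,\xi_2\in p^j\bZ_p$ be the differences between the remaining two coordinates and their values at a fixed member of the class. By Hensel's lemma all the rescaled coordinates are given on the class by power series in $\bZ_p[[\xi_1,\xi_2]]$. Applying this to the classes modulo $q$, we see that there are $O(q^{2j})$ classes modulo $q^j$.

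\emph{Auxiliary polynomials.} Fix $\gamma$ with $3/(2\sqrt D)<\gamma<1$, let $J$ be the least integer with $q^J\geq T^\gamma$, and put $n_j=Lq^{J-j}$ for $0\leq j\leq J$, where $L$ is a large fixed integer. We claim that, for each class modulo $q^j$, some non-zero rational polynomial which is homogeneous of weight $n=n_j$ and has degree less than $e$ in $x$ vanishes at all members of the class satisfying \eqref{box}. In the proof of this claim the implied constants do not depend on $L$.

Counting lattice points in a triangle, we find that there are $\nu=Dn^2/2+O(n)$ monomials of weight $n$ and of degree less than $e$ in $x$, and that on average each of $y,z,v$ contributes $n/3+O(1)$ to their weight. If the claim is false, the values of these monomials at some $\nu$ members of the class satisfying \eqref{box} have a determinant $\Delta\neq0$. Since $TU^{1/a}V^{1/b}\ll T^3$,
\begin{equation}\label{upper}
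\log|\Delta|\leq\frac D2n^3\log T+O(n^3+n^2\log T).
\end{equation}

Suppose that $s$ of the rows of $\Delta$ come from one class modulo $p^i$, with $i\geq 1$. Rescaling multiplies each of them by a unit, and they are then values of one power series in $\xi_1,\xi_2$ with coefficients in $\bZ_p^\nu$. When we expand by multilinearity, a non-zero term must take distinct monomials in $\xi_1,\xi_2$ from these $s$ rows. In order of degree, the $l$-th monomial in two variables has degree at least $\sqrt{2l}-2$. These rows therefore contribute at least $i\big((2s)^{3/2}/3-2s\big)$ to the exponent of $p$ in $\Delta$, and the contributions of different classes add.

We apply this to our one class modulo $q^j$, and to all the classes modulo each prime $p$ with $q<p\leq n$. By the convexity of $s^{3/2}$, the exponent of such a $p$ in $\Delta$ is at least $\frac13(2\nu)^{3/2}\big(p^{-1}-O(p^{-3/2})\big)-2\nu$. Since $\sum_{p\leq n}p^{-1}\log p=\log n+O(1)$ and $\sum_{p\leq n}\log p\ll n$, we obtain
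\begin{align*}
\log|\Delta|&\geq\frac{(2\nu)^{3/2}}3\log(q^jn)-O(n^3+n^2\log T)\\
&\geq\frac{\gamma D^{3/2}}3n^3\log T-O(n^3+n^2\log T).
\end{align*}
But $\gamma D^{3/2}/3>D/2$ and $n\geq L$, so this contradicts \eqref{upper} once $L$ and $T$ are large. The claim follows.

\emph{Curves.} With $y=1$, the polynomial attached to a class modulo $q^j$ does not vanish identically on $X$, because its degree in $t_1$ is less than $e$. It cuts out on $X$ irreducible curves whose degrees sum to at most $en_j$. Given a solution satisfying \eqref{box}, choose for each $j$ a curve $\Gamma_j$ which passes through its point and is attached to its class modulo $q^j$.

If $\Gamma_0=\dots=\Gamma_J$, then this curve is one of the $O(T^\gamma)$ curves attached to the single class modulo $q^0$, and its degree is at most $eL$. Otherwise the point lies on two distinct irreducible curves $\Gamma_{j-1}$ and $\Gamma_j$. A class modulo $q^j$ determines the class modulo $q^{j-1}$, so by B\'ezout's theorem the number of such points is
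\[
\ll\sum_{j=1}^Jq^{2j}n_{j-1}n_j\ll T^{2\gamma}\log T.
\]
Finally, the rational points of a curve not defined over $\bQ$ lie also on a conjugate curve, and so number $O(1)$ when the degree is $O(1)$. We add these to the exceptions. The lemma holds with $\delta=1-\gamma$.
\end{proof}

Our first application is a known result; see Theorems 6 and 8 of \cite{HB}.

\begin{lemma}\label{equal}
There are $O(T^{2-\delta})$ points $\x$ in $\bZ^2$ with $\|\x\|\leq T$ such that $F(\x)=F(\x')\neq0$ for some $\x'$ in $\bZ^2$ with $\|\x'\|\leq T$ and $\x'\notin(\Aut F)\x$.
\end{lemma}

\begin{proof}
We may ignore those $\x$ with $y=0$. On summing over the greatest common divisor of the four coordinates, we see that it is enough to count the quadruples $(\x,\x')$ of this kind which are solutions in case (I). Apply Lemma \ref{cover} with $U=V=T$. By Lemma \ref{quoted}(iv) the curves of degree at least $2$ contribute $O(T^{2-\delta+\ep})$.

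The lines contribute nothing. Indeed, a rational line is a two-dimensional space $\{(A_1\mathbf s,A_2\mathbf s):\mathbf s\in\bQ^2\}$ with $F\circ A_1=F\circ A_2$, and we may assume that this form is not zero. If $A_1$ and $A_2$ were both singular, they would both have as kernel the zero set of this form, and the space would have dimension one. So one of them is invertible, the form has no repeated factor, and the other is invertible too. Then $\x'=A_2A_1^{-1}\x$ with $A_2A_1^{-1}$ in $\Aut F$.
\end{proof}

\section{Outline of the proof of Theorem \ref{T2}}

The zeros of $F$ contribute $O(T)$ to the count in Theorem \ref{T2}. Write any other point as $g\x$ with $\x$ primitive and $g\geq1$. There are $O(T^2/Y)$ points with $g>Y$. If $g\leq Y<p$ and $p^k\mid F(g\x)$ then $p^k\mid F(\x)$ and $\|\x\|\leq T/g$. Since $\sum_g g^{-2+\delta}$ converges, it suffices to count primitive points.

We may suppose that $Y$ is large. A prime $p>Y$ then divides at most one of the irreducible factors of $F$ at a primitive point. So we fix an irreducible factor $f$ in $\bZ[x,y]$, of degree $e\leq r$, and count the primitive $\x$ with $\|\x\|\leq T$ for which
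\begin{equation}\label{eq}
f(\x)=p^kv,\qquad v\in\bZ\setminus\{0\},
\end{equation}
for some prime $p>Y$. Put
\[
n=16e^2+2e,\qquad \eta=\frac1{16en}.
\]
Let $N_1$ be the number of these $\x$ for which we can take $p\leq T^{2+\eta}$, and $N_2$ the number for which we can take $p>T^{2+\eta}$. We shall show that $N_1\ll T^2/Y+T^{2-\eta}$ and $N_2\ll T^{2-\delta}$. Hypothesis \eqref{range} is needed only for $N_2$.

\section{An estimate for $N_1$}

Let $\theta=\theta_1,\dots,\theta_e$ be the roots of $f(t,1)$.

\begin{lemma}\label{wronskian}
Let $e\geq2$. The point $(1/\theta_1,\dots,1/\theta_e)$ has a bounded neighbourhood $\Omega$ in $\bC^e$ with the following property. If $(\tau_1,\dots,\tau_e)\in\Omega$, if $G_1,G_2\in\bC[s]$ have degree at most $e/2$, and if $Q_i=G_1-\theta_iG_2$, then every coefficient of $G_1$ and $G_2$ is
\[
\ll\sum_{i=1}^e\big(|Q_i(\tau_i)|+|Q_i'(\tau_i)|\big).
\]
\end{lemma}

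\begin{proof}
By linearity and continuity it suffices to take $\tau_i=1/\theta_i$ and to show that the sum vanishes only when $G_1=G_2=0$. If it vanishes, then $G_1'G_2-G_1G_2'$ has the $e$ distinct zeros $\tau_i$ and has degree less than $e$, so it is zero. Thus $(G_1,G_2)=(u_1G,u_2G)$ for a polynomial $G$ and constants $u_1,u_2$, not both zero. We have $u_1\neq\theta_iu_2$ for at least $e-1$ indices $i$, and for these $G(\tau_i)=G'(\tau_i)=0$. Since $2(e-1)>e/2$, it follows that $G=0$.
\end{proof}

\begin{lemma}\label{few}
There are $O(T^{2-\eta})$ primes $p\leq T^{2+\eta}$ such that $p^2$ divides a non-zero value $f(\x)$ with $\x$ primitive and $\|\x\|\leq T$.
\end{lemma}

\begin{proof}
If $e=1$ then $p\ll T^{1/2}$, so let $e\geq2$. Put $H=T^{2\eta}$. It suffices to show that $O(P/H)$ of the primes lie in $(P,2P]$ whenever $P\geq T^{2-1/(e+1)}$.

\emph{From primes to algebraic integers.} Let $K=\bQ(\theta)$. For each of our primes $p$ fix a suitable $\x$ and put $\lambda=x-\theta y$. By Hensel's lemma $f(t,1)$ has a root in $\bZ_p$ congruent to $x/y$ modulo $p^2$. This root defines a prime ideal $\fp$ of $\OK$, of norm $p$, with $f(1,0)\lambda\in\fp^2$. By Minkowski's theorem $\fp$ has a non-zero element whose conjugates are all $O(P^{1/e})$. Multiplying it by an integral basis, we see that every point of $K\otimes\bR$ is within $O(P^{1/e})$ of $\fp$.

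Put $M=\kappa P^{1/e}$ and choose $\beta$ in $\fp$ with conjugates $\beta^{(i)}=M\theta_i+O(P^{1/e})$. We fix the constant $\kappa\geq1$ so large that
\[
|\beta^{(i)}|\asymp M\qquad\text{and}\qquad(M/\beta^{(1)},\dots,M/\beta^{(e)})\in\Omega .
\]
The norm of $\beta$ is $p$ times a bounded non-zero integer. Hence distinct primes give distinct $\beta$, and $\lambda/\beta^2$ has bounded denominator.

Take an integral basis containing $1$. The coordinates of $\beta$ are $O(M)$ and $M\geq H$, so all the $\beta$ lie in $O(M^e/H)=O(P/H)$ sets of the form $\{\beta_0+h:h\in\bZ,\ 0\leq h\leq H\}$. We shall show that each set contains fewer than $n$ of them.

\emph{A polynomial with a double zero.} Suppose instead that $\beta_j=\beta+h_j$ occurs for $j=1,\dots,n$, where $\beta=\beta_1$ and the $h_j$ are distinct integers with $|h_j|\leq H$. Let $\lambda_j=x_j-\theta y_j$ correspond to $\beta_j$. The conditions
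\begin{equation}\label{siegel}
\sum_{j=1}^nc_j\frac{\lambda_j}{\beta_j}=0,\qquad\sum_{j=1}^nc_j\frac{h_j\lambda_j}{\beta_j^2}=0
\end{equation}
on rational integers $c_j$ amount to $2e$ linear equations. Because the denominators are bounded, these may be taken to have integer coefficients of size $O(T)$. By Siegel's lemma they have a non-zero solution with $c_j\ll T^{2e/(n-2e)}=T^{1/(8e)}$. Define $G_1,G_2$ in $\bZ[s]$, of degree less than $n$, by
\[
G_1(s)-\theta G_2(s)=\prod_{l=1}^n(1+h_ls)\cdot\sum_{j=1}^n\frac{c_j(x_j-\theta y_j)}{1+h_js}.
\]
They are not both zero, since the functions $1/(1+h_js)$ are linearly independent, and their coefficients are
\[
\ll T^{1+1/(8e)}H^n=T^{1+1/(4e)}.
\]
By \eqref{siegel}, $G_1-\theta G_2$ and its derivative vanish at $1/\beta$. These properties persist when we divide $G_1$ and $G_2$ by a common power of $s$, so we may assume that one of their constant terms is a non-zero integer.

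\emph{The contradiction.} On taking conjugates, we see that $G_1(s/M)-\theta_iG_2(s/M)$ and its derivative vanish at $\tau_i=M/\beta^{(i)}$ for each $i$. Now
\[
M^{(e+1)/2}\geq P^{(e+1)/(2e)}\geq T^{1+1/(2e)},
\]
so in $G_1(s/M)$ and $G_2(s/M)$ the terms of degree greater than $e/2$ have coefficients $O(T^{-1/(4e)})$. Delete these terms and apply Lemma \ref{wronskian} to what is left. All the remaining coefficients are then $O(T^{-1/(4e)})$ as well. One of them is a non-zero integer, which is impossible for large $T$.
\end{proof}

By Lemma \ref{lattice}, a given prime $p$ satisfies $p^2\mid f(\x)$ for $O(1+T^2/p^2)$ primitive $\x$ with $\|\x\|\leq T$. Summing over the primes $p>Y$ of Lemma \ref{few} gives
\begin{equation}\label{N1}
N_1\ll T^{2-\eta}+T^2/Y.
\end{equation}

\section{An estimate for $N_2$}

If $p>T^{2+\eta}$ in \eqref{eq} then $0<|v|\ll T^{e-2k-k\eta}$. We may therefore assume that $e>2k$.

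\emph{Suppose first that $e\leq2k+2$}, so that $|v|\ll T^{2-2\eta}$. We fix $v$ and count points on curves, much as in \cite[Lemma 3]{Re}. By Lemma \ref{lattice}(ii), $\x$ lies in one of $O(T^\ep)$ lattices of index $|v|$. Take a reduced basis $\omega_1,\omega_2$ of such a lattice, so that $\|\omega_1\|\leq\|\omega_2\|$, $\|\omega_1\|\|\omega_2\|\asymp|v|$ and
\[
\x=s\omega_1+s'\omega_2,\qquad s\ll S=T/\|\omega_1\|,\qquad s'\ll T/\|\omega_2\|.
\]
Note that $S\gg T|v|^{-1/2}\gg T^\eta$. At most two primitive points have $s'=0$. Fix $s'\neq0$, and put $l=\lceil e/\eta\rceil$ and $t=p+s^l$. Then $s,t\ll S^l$ and
\[
v(t-s^l)^k=f(s\omega_1+s'\omega_2).
\]
This curve has degree $kl$. The right side has simple zeros as a polynomial in $s$, so the curve is absolutely irreducible, by Eisenstein's criterion over $\bC[s]$ in the variable $t-s^l$. By Lemma \ref{quoted}(iii) there are $\ll S^{1/k+\ep}\ll S^{2/3}$ possibilities for $s$. The lattice thus contributes
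\[
\ll1+S^{2/3}T/\|\omega_2\|\ll1+T^{2-\eta/3}/|v|.
\]
Summing over the lattices and over $v$, we find that $N_2\ll T^{2-\eta/3+\ep}$.

\emph{Suppose next that $e\geq2k+3$.} By \eqref{range} we have $e<18k/7$, so $(x,y,p,v)$ is a solution in case (II), provided that $y\neq0$. Here $b=e-2k$ satisfies $3\leq b<4k/7$, whence $b+1\leq e/2$. Divide the range of $p$ into $O(\log T)$ intervals $(P,2P]$ with $T^2\leq P\ll T^3$. For an interval which contributes to $N_2$ we may take $U=2P$ and $1\leq V\ll T^e/P^k$ in \eqref{box}. Then
\[
U^{1/2}V^{1/b}\ll T^{e/b}P^{1/2-k/b}\leq T^2,
\]
and Lemma \ref{cover} applies.

Let $\Gamma$ be one of its curves which contains one of our points. On $\Gamma$ we have $f(t_1,1)=t_2^kt_3$, and neither $t_2$ nor $t_3$ vanishes identically. If $t_1$ is constant on $\Gamma$, the curve accounts for at most two primitive $\x$. If not, $t_1$ takes the value $\theta$ at some point of the smooth projective model of $\Gamma$, and one of $t_2,t_3$ has a zero there. As $\Gamma$ is defined over $\bQ$, the same function vanishes at all the conjugates of that point, and these number at least $e$. A non-zero coordinate function has at most $\deg\Gamma$ zeros, so $\deg\Gamma\geq e$.

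Our points $(1:t_1:t_2:t_3)=(y^b:xy^{b-1}:py^{b-2}:v)$ have height $\ll T^{b+1}\leq T^{e/2}$. By Lemma \ref{quoted}(iv), $O(T^{1+\ep})$ of them lie on $\Gamma$. Hence $N_2\ll T^{2-\delta+\ep}$.

Together with \eqref{N1}, these two estimates prove Theorem \ref{T2}.

\section{The proof of Theorems \ref{T1} and \ref{T3}}

Let $T\geq Z^{1/d}$ be a parameter, let $\D$ be the region $|F(\x)|\leq Z$, $\|\x\|\leq T$, and put
\[
E=Z^{1/d}\log Z+ZT^{2-d}+T^{2-\delta}.
\]
Let $\N$ be the set of $\x$ in $\bZ^2$ for which $F(\x)$ is $k$-free and $|F(\x)|\leq Z$. Divide $\N$ into classes, two points being in the same class if an element of $\Aut F$ takes one to the other.

By Lemma \ref{cusp} all but $O(E)$ classes are contained in $\D$, and by Lemma \ref{equal} all but $O(E)$ of those give distinct values of $F$. So the number of classes is $R_{F,k}(Z)+O(E)$. The class of $\x$ has exactly $1/w(\x)$ elements unless $\x$ is fixed by some $A\neq I$ in $\Aut F$. Such points lie on $O(1)$ lines through the origin, and so $O(Z^{1/d})$ of them are in $\N$. Using Lemma \ref{cusp} once more, we get
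\begin{equation}\label{weighted}
R_{F,k}(Z)=\sum_{\x\in\N\cap\D}w(\x)+O(E).
\end{equation}

Put $Y=T^{1/(2k)}$, and in \eqref{weighted} replace the condition that $F(\x)$ be $k$-free by the factor
\[
\sum_{n\leq Y,\ n^k\mid F(\x)}\mu(n).
\]
The zeros of $F$ cause an error $O(TY)$. Any other point causes an error $O(T^\ep)$, and does so only if $n^k\mid F(\x)$ for some squarefree $n>Y$. Such an $n$ has either a prime factor greater than $Y$ or a divisor $n'$ in $(Y,Y^2]$. The points of the first kind are counted by Theorem \ref{T2}. Since $(n')^k\leq T$, Lemma \ref{lattice}(ii) shows that each $n'$ accounts for $O(T^2(n')^{-2+\ep})$ points. The total error is therefore $O(T^{2-\delta})$, for a smaller $\delta$.

The function which equals $w(\x)$ when $n^k\mid F(\x)$, and is zero otherwise, is periodic modulo $mn^k$. Let $\sigma(n)$ be its mean value, so that $\sigma(n)\ll n^{-2+\ep}$ for squarefree $n$. The boundary of $\D$ consists of $O(1)$ monotone arcs, and so for $n\leq Y$ it meets $O(T/n^k)$ squares of a grid of side $mn^k$. The sum of our function over $\D\cap\bZ^2$ is thus $\sigma(n)\area(\D)+O(n^kT)$. Since $TY^{k+1}\leq T^{7/4}$, and since $\area(\D)=A_FZ^{2/d}+O(E)$ by Lemma \ref{cusp}, we obtain
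\[
R_{F,k}(Z)=A_FZ^{2/d}\sum_{n\leq Y}\mu(n)\sigma(n)+O(E)=C_{F,k}Z^{2/d}+O(E),
\]
where $C_{F,k}=A_F\sum_{n\geq1}\mu(n)\sigma(n)$. Take $T=Z^{1/(d-\delta)}$. Then $E\ll Z^{(2-\delta)/(d-\delta)}$, and this exponent is less than $2/d$ because $d>2$.

Finally, if $n=n_1n_2$ with $n_1\mid m$ and $\gcd(n_2,m)=1$, the Chinese Remainder Theorem gives $\sigma(n)=\sigma(n_1)\rho_F(n_2^k)/n_2^{2k}$. Summing over squarefree $n_1$ and $n_2$ yields the formula of Theorem \ref{T3}, in which the product converges absolutely. As no $p^k$ divides all the values of $F$, every factor of the product is positive and the sum over $\x$ is not empty. Hence $C_{F,k}>0$, and Theorems \ref{T1} and \ref{T3} follow.

\end{document}
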